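# Empty boxes in the Bernoulli sieve: a short proof through the last occupied box

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iksanov proved that, under regular variation, the normalized number of empty boxes in the Bernoulli sieve converges in law to a fractional integral of an inverse stable subordinator. We give a short proof of this theorem at full strength. It rests on an exact formula for all binomial moments of the number of empty boxes in terms of the number of balls in the last occupied box. The only input from renewal theory is the classical arcsine law for the age of a renewal process.

## 1. Introduction

Let $W_1,W_2,\dots$ be independent copies of a random variable $W$ with values in $(0,1)$. Given this sequence, $n$ balls are thrown independently into boxes $1,2,\dots$, and box $i$ is hit with probability
$$P_i=W_1\cdots W_{i-1}(1-W_i).$$
Let $L_n$ be the number of empty boxes that precede the last occupied box. We write $\Rightarrow$ for convergence in distribution.

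For $0<\alpha<1$, let $X$ be the subordinator with $\mathbb E e^{-\lambda X(s)}=\exp(-s\,\Gamma(1-\alpha)\lambda^\alpha)$, and let $X^{\leftarrow}(y)=\inf\{s\ge0:X(s)>y\}$.

**Theorem** (Iksanov [1, Theorem 1.1]). *Let $0\le\beta\le\alpha<1$ and $\alpha+\beta>0$. Suppose that, as $t\to\infty$,*
$$\mathbb P\{|\log W|>t\}\sim t^{-\alpha}\ell_1(t),\qquad \mathbb P\{|\log(1-W)|>t\}\sim t^{-\beta}\ell_2(t),$$
*where $\ell_1,\ell_2$ are slowly varying. If $\alpha=\beta$, suppose also that the ratio of the first tail to the second tends to $0$. Then, as $n\to\infty$,*
$$\frac{\mathbb P\{W\le 1/n\}}{\mathbb P\{1-W\le 1/n\}}\,L_n\ \Rightarrow\ Z:=\int_0^1(1-y)^{-\beta}\,dX^{\leftarrow}(y). \tag{1}$$

### Previous proofs

The proof in [1] has five stages:

1. Poissonize the number of balls.
2. Replace the number of empty boxes by its conditional mean given $(P_i)$.
3. Replace this mean by a renewal shot noise.
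4. Find the limit of the shot noise, using a functional limit theorem and Skorokhod's representation.
5. De-Poissonize.

Stages 2 and 3 rest on variance estimates and on the key renewal theorem, applied to seven auxiliary functions.

Iksanov, Marynych and Vatutin [3, Theorem 1.4] extended the theorem to finite-dimensional distributions, with an extra monotonicity hypothesis when $\alpha=\beta$. They reduce $L_n$ to a functional of $(W_i)$ alone, again by Poissonization, the key renewal theorem and de-Poissonization. The shortest treatment of stage 4 that I know is due to Iksanov, Kabluchko, Marynych and Shevchenko [4, Theorem 2.4]. It uses the functional limit theorem, Skorokhod's representation and the Dynkin–Lamperti arcsine law. The simplest earlier route to (1) known to me combines these arguments.

### What is new

We replace all five stages by an exact identity for fixed $n$ (Lemma 1), in which we pass to the limit by bounded convergence. There is no Poissonization, variance estimate, key renewal theorem, shot noise or convergence of processes. One argument covers every case of the theorem, including lattice laws and the case $\alpha=\beta$ without monotonicity.

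The same argument gives convergence of all moments when $\beta<\alpha$. It also gives an exponential limit in the excluded case $\alpha=\beta=0$ (Section 5). I have not found these two statements, or Lemma 1 for $k\ge2$, in the literature. The finite-dimensional extension of [3] is not treated here.

Several ingredients have antecedents.

- The first-moment case of Lemma 1 appears in Iksanov [2, Section 2.2]. There it is combined with a recursion for power moments to obtain a geometric limit when the two tails are comparable.
- For nonlattice laws, Lemma 3 is part of Theorem 2.4 of Gnedin, Iksanov, Negadajlov and Rösler [5]. That paper also describes the two representations of the sieve used below.
- Lemma 4 is equivalent to the moment formula in [1, Section 2].
- The truncation in Section 4 is similar in spirit to one in [4].

All four lemmas are proved here.

### Standard tools

We use three textbook facts.

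**(U) Uniform convergence** [6, Theorem 1.5.2]. If $h$ is regularly varying at infinity with index $\rho$, then $h(xt)/h(t)\to x^\rho$ as $t\to\infty$, uniformly for $x$ in compact subsets of $(0,\infty)$.

**(A) The Dynkin–Lamperti arcsine law** [6, Theorem 8.6.3]. Let $0=S_0<S_1<\cdots$ be a random walk such that $\mathbb P\{S_1>t\}$ is regularly varying with index $-\alpha\in(-1,0)$. Put $\sigma(t)=\max\{S_i:S_i\le t\}$. Then $\sigma(t)/t\Rightarrow 1-B$ as $t\to\infty$, where $B$ has density
$$\frac{x^{-\alpha}(1-x)^{\alpha-1}}{\Gamma(\alpha)\Gamma(1-\alpha)},\qquad 0<x<1.$$
The short classical proof, which also covers lattice walks, is recalled in the Appendix.

**(M) The method of moments** [7, Section 30]. Suppose $Z\ge0$ and $\mathbb EZ^k\le k!$ for all $k\ge1$. If $\mathbb EZ_n^k\to\mathbb EZ^k$ for all $k\ge 1$, then $Z_n\Rightarrow Z$.

Throughout, $\gamma=\alpha-\beta\ge0$, and $B_1,B_2,\dots$ are independent copies of $B$.

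## 2. An exact identity

In this section the law of $W$ on $(0,1)$ is arbitrary. For $j\ge1$ put
$$p(j)=\mathbb EW^j,\qquad q(j)=\mathbb E(1-W)^j,\qquad r(j)=\frac{p(j)}{q(j)}.$$

Let $N_i$ be the number of balls that avoid boxes $1,\dots,i$, with $N_0=n$. Each of these balls avoids box $i+1$ with conditional probability $W_{i+1}$, and $W_{i+1}$ is independent of $N_0,\dots,N_i$. So $(N_i)$ is a nonincreasing, time-homogeneous Markov chain. It reaches $0$ almost surely, because $W_1\cdots W_i\to0$.

From a state $j\ge1$, the chain stays at $j$ with probability $p(j)$, and this produces an empty box counted by $L_n$. It jumps to $0$ with probability $q(j)$, and this produces the last occupied box. For $A\subseteq\mathbb N=\{1,2,\dots\}$, put
$$L_n(A)=\#\{i\ge0:\ N_i=N_{i+1}\in A\},$$
so that $L_n=L_n(\mathbb N)$.

Let $V_n$ be the number of balls in the last occupied box. It is also the smallest positive state visited by $(N_i)$. Define a second Markov chain $Y_0,Y_1,\dots$ on $\mathbb N$ by
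$$Y_0=n,\qquad \mathbb P\{Y_m=l\mid Y_{m-1}=j\}=\mathbb P\{V_j=l\}.$$
In words, one step of $Y$ runs a fresh sieve and keeps only the balls in its last occupied box.

**Lemma 1.** *For all $n,k\ge1$ and $A\subseteq\mathbb N$,*
$$\mathbb E\binom{L_n(A)}{k}=\mathbb E\prod_{m=1}^k r(Y_m)\mathbf 1_A(Y_m). \tag{2}$$

*Proof.* For $j,l\ge1$, let $g(j,l)=\sum_{i\ge0}\mathbb P\{N_i=l\mid N_0=j\}$. For the chain started at $j$, the event $\{V_j=l\}$ is the disjoint union over $i$ of the events $\{N_i=l,\ N_{i+1}=0\}$. Thus $\mathbb P\{V_j=l\}=g(j,l)q(l)$, or equivalently
$$g(j,l)\,p(l)=\mathbb P\{V_j=l\}\,r(l). \tag{3}$$

The binomial coefficient in (2) counts the tuples $0\le i_1<\dots<i_k$ such that $N_{i_m}=N_{i_m+1}\in A$ for every $m$. Fix the states $j_m=N_{i_m}$, apply the Markov property, and sum over the gaps
$$i_1,\quad i_2-i_1-1,\quad\dots,\quad i_k-i_{k-1}-1,$$
each of which ranges freely over $\{0,1,2,\dots\}$. With $j_0=n$, this gives
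$$\mathbb E\binom{L_n(A)}{k}=\sum_{j_1,\dots,j_k\in A}\ \prod_{m=1}^k g(j_{m-1},j_m)\,p(j_m).$$
Substituting (3) yields (2). ∎

By (3), the Green function $g$ never has to be estimated. It remains to understand the sequence $r(n)$ and the single random variable $V_n$.

## 3. Three short computations

We now assume the hypotheses of the theorem. Put
$$F(t)=\mathbb P\{W\le e^{-t}\},\qquad G(t)=\mathbb P\{1-W\le e^{-t}\}.$$
Since $\mathbb P\{|\log W|>t\}\le F(t)\le\mathbb P\{|\log W|>t-1\}$, we have $F(t)\sim t^{-\alpha}\ell_1(t)$. Likewise $G(t)\sim t^{-\beta}\ell_2(t)$. So $G/F$ is regularly varying with index $\gamma$. It tends to infinity: this is automatic if $\gamma>0$ and is assumed if $\gamma=0$.

**Lemma 2.** *We have $r(n)\sim G(\log n)/F(\log n)\to\infty$. Moreover, for every $\varepsilon\in(0,1)$,*
$$\max_{n^\varepsilon\le j\le n}\left|\frac{r(j)}{r(n)}-\Big(\frac{\log j}{\log n}\Big)^{\gamma}\right|\to0. \tag{4}$$

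*Proof.* Let $t=\log n$ and $\delta\in(0,1)$. The bounds $1-nw\le(1-w)^n\le e^{-nw}$ for $0<w<1$ give
$$(1-n^{-\delta})\,F((1+\delta)t)\ \le\ q(n)\ \le\ F((1-\delta)t)+\exp(-n^\delta).$$
Divide by $F(t)$, which exceeds $1/t$ for large $t$ because $\alpha<1$. Letting $n\to\infty$ and then $\delta\to0$ shows that $q(n)\sim F(\log n)$. Exchanging $W$ and $1-W$ gives $p(n)\sim G(\log n)$. This proves the first claim, and (4) follows by applying (U) to $G/F$ on $[\varepsilon,1]$. ∎

In particular, (1) is equivalent to $L_n/r(n)\Rightarrow Z$.

**Lemma 3.** *We have $\log V_n/\log n\Rightarrow B$.*

*Proof.* Let $S_i=-\log(W_1\cdots W_i)$, with $S_0=0$. Represent box $i$ by the interval $[S_{i-1},S_i)$. Represent the balls by $n$ independent standard exponential points, independent of $(S_i)$. This realizes the sieve, since $e^{-S_{i-1}}-e^{-S_i}=P_i$.

List the points as $T_1>\dots>T_n$. The last occupied box has left endpoint $\sigma(T_1)$, so
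$$V_n\ge j\quad\Longleftrightarrow\quad \sigma(T_1)\le T_j.$$

Fix $x\in[0,1)$ and let $j=\lceil n^x\rceil$. For $y>0$, the number of points above $y\log n$ is binomial with mean $n^{1-y}$. The probability that it is at least $j$ tends to $1$ if $y<1-x$, by Chebyshev's inequality. It tends to $0$ if $y>1-x$, by Markov's inequality. Hence $T_j/\log n\to1-x$ in probability. The case $x=0$ gives $T_1/\log n\to1$ in probability.

As $T_1$ is independent of the walk, (A) gives $\sigma(T_1)/T_1\Rightarrow1-B$. By Slutsky's lemma, for $0<x<1$,
$$\mathbb P\{V_n\ge n^x\}=\mathbb P\Big\{\frac{\sigma(T_1)}{T_1}\le\frac{T_j}{T_1}\Big\}\ \to\ \mathbb P\{1-B\le1-x\}=\mathbb P\{B\ge x\}.$$
This proves the lemma. ∎

The limit variable satisfies the continuous analogue of (2).

**Lemma 4.** *For every $k\ge1$,*
$$\frac{\mathbb EZ^k}{k!}=\mathbb E\prod_{m=1}^k(B_1\cdots B_m)^\gamma\ \le\ 1. \tag{5}$$

*Proof.* Since $X^{\leftarrow}(y)$ is the Lebesgue measure of $\{s\ge 0:X(s)\le y\}$, the measure $dX^{\leftarrow}$ is the occupation measure of $X$. Its mean, $\int_0^\infty\mathbb P\{X(s)\in dy\}\,ds$, has Laplace transform $\lambda^{-\alpha}/\Gamma(1-\alpha)$. So the mean has density
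$$u(y)=\frac{y^{\alpha-1}}{\Gamma(\alpha)\Gamma(1-\alpha)},\qquad y>0.$$
In particular, $dX^\leftarrow$ almost surely has no atom at $0$ or $1$, and
$$Z=\int_0^\infty(1-X(s))^{-\beta}\,\mathbf 1_{\{X(s)<1\}}\,ds.$$

Write $Z^k/k!$ as an integral over $0=s_0<s_1<\dots<s_k$, and let $y_m$ denote the value of $1-X(s_m)$, so that $y_0=1$. The increments of $X$ are independent and stationary. Taking expectations and integrating over the gaps $s_m-s_{m-1}$ therefore gives
$$\frac{\mathbb EZ^k}{k!}=\int_{1>y_1>\dots>y_k>0}\ \prod_{m=1}^k u(y_{m-1}-y_m)\,y_m^{-\beta}\ dy_1\cdots dy_k.$$

For $z>0$, the function $y\mapsto u(z-y)y^{-\alpha}$ on $(0,z)$ is the density of $zB$. Hence $\prod_m u(y_{m-1}-y_m)y_m^{-\alpha}$ is the joint density of $(B_1,\,B_1B_2,\,\dots,\,B_1\cdots B_k)$. Writing $y_m^{-\beta}=y_m^{-\alpha}y_m^\gamma$ gives the equality in (5). The inequality holds because $B\le1$ and $\gamma\ge0$. ∎

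## 4. Proof of the theorem

By Lemma 3, and because $B>0$ almost surely,
$$\lim_{\varepsilon\downarrow0}\ \limsup_{n\to\infty}\ \mathbb P\{V_n<n^\varepsilon\}=0. \tag{6}$$

**Step 1: the chain $Y$.** By (6), $V_n\to\infty$ in probability. By induction on $m$, each $Y_m$ tends to infinity in probability as $Y_0=n\to\infty$. Also, (4), (6) and Lemma 3 give
$$r(V_n)/r(n)\Rightarrow B^\gamma.$$

Put $R_m=r(Y_m)/r(Y_{m-1})$. Given $Y_0,\dots,Y_{m-1}$ with $Y_{m-1}=j$, the variable $R_m$ has the law of $r(V_j)/r(j)$. So for every bounded continuous $h$,
$$\mathbb E[h(R_m)\mid Y_0,\dots,Y_{m-1}]\to\mathbb Eh(B^\gamma)$$
in probability, and hence in $L^1$. Conditioning successively for $m=k,\dots,1$, we get $\mathbb E\prod_{m\le k}h_m(R_m)\to\prod_{m\le k}\mathbb Eh_m(B^\gamma)$ for all bounded continuous $h_1,\dots,h_k$. Thus
$$(R_1,\dots,R_k)\Rightarrow(B_1^\gamma,\dots,B_k^\gamma). \tag{7}$$

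**Step 2: truncation.** Let
$$A_n=\{j\ge1:\ r(j)\le2r(n)\},\qquad L_n'=L_n(A_n).$$
Fix $\varepsilon\in(0,1)$. By (4), for large $n$ the set $A_n$ contains every integer in $[n^\varepsilon,n]$. All positive states visited by $(N_i)$ lie in $[V_n,n]$. Hence, for large $n$, $L_n'=L_n$ on the event $\{V_n\ge n^\varepsilon\}$. By (6),
$$\mathbb P\{L_n'\ne L_n\}\to0. \tag{8}$$

**Step 3: moments.** Let $\chi(x)=x\mathbf 1_{\{x\le2\}}$ for $x\ge0$. This function is bounded, and it is continuous at every point of $[0,1]$. By (2), (7) and (5), in that order,
$$\frac1{r(n)^k}\,\mathbb E\binom{L_n'}{k}=\mathbb E\prod_{m=1}^k\chi(R_1\cdots R_m)\ \longrightarrow\ \mathbb E\prod_{m=1}^k(B_1\cdots B_m)^\gamma=\frac{\mathbb EZ^k}{k!}.$$

The polynomial $x^k-k!\binom xk$ is a linear combination of the $\binom xl$ with $l<k$, and $r(n)\to\infty$. Therefore
$$\mathbb E\big(L_n'/r(n)\big)^k\to\mathbb EZ^k\qquad\text{for every }k\ge1.$$
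Since $\mathbb EZ^k\le k!$, (M) gives $L_n'/r(n)\Rightarrow Z$. By (8), $L_n/r(n)\Rightarrow Z$, which is equivalent to (1) by Lemma 2. ∎

## 5. Two by-products

**Corollary 1.** *Under the hypotheses of the theorem, all moments converge in (1) if $\beta<\alpha$. The same holds for $\alpha=\beta$ if $G/F$ is asymptotically equivalent to a nondecreasing function.*

*Proof.* A regularly varying function of positive index is asymptotically equivalent to a nondecreasing one [6, Theorem 1.5.3]. So in both cases Lemma 2 provides a constant $C\ge2$ such that $r(j)\le Cr(n)$ whenever $j\le n$. Use $C$ in place of $2$ in Steps 2 and 3. Then $L_n'=L_n$, and Step 3 is the assertion. ∎

**Corollary 2.** *Suppose that both tails in the theorem are slowly varying, and that the ratio of the first to the second tends to $0$. Then the left side of (1) converges in distribution to the standard exponential law.*

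*Proof.* For $\alpha=0$, (A) holds with $B=1$, as shown in the Appendix. The proofs of Lemmas 2 and 3 and Steps 1–3 then apply with $B=1$ and $\gamma=0$. The limiting moments in Step 3 are $k!$, which are the moments of the standard exponential law. ∎

## Appendix: the classical proof of (A)

Let $H(t)=\mathbb P\{S_1>t\}$ be regularly varying with index $-\alpha$, where $0\le\alpha<1$. Let $U=\sum_{i\ge0}\mathbb P\{S_i\in\cdot\}$ be the renewal measure. By [6, Corollary 8.1.7], its Laplace transform satisfies
$$\frac1{1-\mathbb Ee^{-\lambda S_1}}\sim\frac1{\Gamma(1-\alpha)H(1/\lambda)},\qquad\lambda\downarrow0.$$
Define measures $\mu_t$ by $\mu_t[0,x]=H(t)\,U[0,xt]$. Karamata's Tauberian theorem [6, Theorem 1.7.1] gives
$$\mu_t[0,x]\to\frac{x^\alpha}{\Gamma(1-\alpha)\Gamma(1+\alpha)},\qquad x>0.$$
So $\mu_t$ converges vaguely on $[0,\infty)$ to a measure $\mu$. This measure is $u(y)\,dy$ if $\alpha>0$, and it is the unit mass at $0$ if $\alpha=0$.

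Decompose according to the last point of the walk in $[0,t]$ and use (U). For $0<x<1$,
$$\mathbb P\{\sigma(t)\le xt\}=\int_{[0,x]}\frac{H(t(1-y))}{H(t)}\,\mu_t(dy)\ \to\ \int_{[0,x]}(1-y)^{-\alpha}\,\mu(dy).$$
The limit equals $\mathbb P\{1-B\le x\}$, where $B=1$ when $\alpha=0$. ∎

## References

Theorem and section numbers in [1]–[5] refer to the arXiv versions.

[1] A. Iksanov, *On the number of empty boxes in the Bernoulli sieve*, arXiv:1104.2299 (2011).

[2] A. Iksanov, *On the number of empty boxes in the Bernoulli sieve II*, arXiv:1110.3713 (2011).

[3] A. Iksanov, A. Marynych and V. Vatutin, *Weak convergence of finite-dimensional distributions of the number of empty boxes in the Bernoulli sieve*, arXiv:1304.4469 (2013).

[4] A. Iksanov, Z. Kabluchko, A. Marynych and G. Shevchenko, *Fractionally integrated inverse stable subordinators*, arXiv:1602.07485 (2016).

[5] A. Gnedin, A. Iksanov, P. Negadajlov and U. Rösler, *The Bernoulli sieve revisited*, Ann. Appl. Probab. **19** (2009), 1634–1655; arXiv:0801.4725.

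[6] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1989.

[7] P. Billingsley, *Probability and Measure*, 3rd ed., Wiley, 1995.
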